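\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\oot}{\overline{126}}
\newcommand{\Sym}{\mathrm{Sym}\,}
\newcommand{\adj}{\mathrm{adj}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{\bf Exact Fermion Fits and an Unbounded\\ Seesaw Scale in SO(10)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf ABSTRACT}
\medskip
We solve the generic fermion fitting problem of SO(10) with the
$\mathbf{10-120-\oot}$ Higgs system and a Type I seesaw, for hierarchical
data. If the charged fermion hierarchy is strong enough and one triangle
inequality holds, all 22 masses, angles and phases can be reproduced exactly.
The solution survives as the lightest neutrino mass tends to zero, so the
$B-L$ breaking scale $v_R$ can be arbitrarily large at fixed neutrino mass
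splittings. We prove that the $\mathbf{\oot}$ coupling must then approach rank
one: it cannot approach zero, because that would imply $m_d\lesssim1.2\,m_e$.
Explicit fits show that $v_R$ is also unbounded for the physical hierarchy,
with the CKM phase included and without threshold corrections. A completely
real fit at $v_R=2\times10^{16}$ GeV reproduces the three measured lepton
mixing angles. A large solar angle therefore does not require CP violation.

\section{Introduction}

Neutrino oscillations are a sharp test of renormalizable SO(10) theories,
because the $\mathbf{\oot}$ that gives mass to the right handed neutrinos also
contributes to the charged fermion masses \cite{bm}. The minimal Susy GUT
\cite{msgut} fails this test. Unification keeps $v_R$ near the GUT scale, and
the seesaw masses come out too small \cite{doom}.

The remedy studied by Aulakh \cite{reborn} is to add a $\mathbf{120}$ and make
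the $\mathbf{\oot}$ coupling $f$ small. He found approximate CP conserving
charged fermion fits, with $\chi^2\simeq0.14$ at best, by truncating an
oscillating series. They obey $m_b-m_s=m_\tau-m_\mu$ and enhance the Type I
masses by $10^2$ to $10^3$. The solar angle came out small, which he took to
indicate that CP violation is required.

Later work has been mostly numerical. Lavoura, K\"uhb\"ock and Grimus
\cite{lkg} derived $b$--$\tau$ unification for $f=0$, and found by
minimization that this case cannot fit the masses. Grimus and K\"uhb\"ock
\cite{gk} obtained an excellent CP violating fit to 18 observables at
$v_R=2\times10^{16}$ GeV. Many fits with and without supersymmetry have
followed \cite{fits}. Aulakh and Garg \cite{ag} made $f$ very small within a
complete superpotential, but needed threshold corrections that lower the $d$
and $s$ couplings about fivefold. For the $\mathbf{10-\oot}$ system, Fukuyama,
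Ichikawa and Mimura \cite{fim} stressed that a large $v_R$ needs a nearly
singular $f$. They argued that Type I solutions may not exist above about
$10^{16}$ GeV.

Here we ask which data can be fitted exactly and how far the enhancement can
go. To our knowledge neither question has been answered before. Section 2
turns the numerical exclusion of $f=0$ into a nearly sharp inequality, and
shows that unlimited enhancement requires $f$ to approach rank one. Section 3
proves our main result, the existence of exact fits with no upper limit on
$v_R$. Section 4 gives explicit fits to physical data.

Several ingredients are borrowed. A hierarchical $\mathbf{120}$ coupling that
is large only in the neutrino Dirac matrix appears in the fit of \cite{gk},
which is the closest earlier work. Related textures are in \cite{gj,dmm}.
Inverting the seesaw formula, and the growth of the heaviest right handed mass
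as $1/m_1$, are familiar from \cite{afs}.

\section{The Seesaw Scale and the Failure of $f\to0$}

The GUT scale mass matrices are
\begin{equation}\label{mass}
\begin{aligned}
M_u&=\alpha_uh+\beta_uf+\gamma_ug, & M_D&=\alpha_uh-3\beta_uf+\gamma_Dg,\\
M_d&=\alpha_dh+\beta_df+\gamma_dg, & M_l&=\alpha_dh-3\beta_df+\gamma_lg,\\
M_R&=v_Rf, & M_\nu&=M_DM_R^{-1}M_D^T .
\end{aligned}
\end{equation}
Here $h,f$ are symmetric and $g$ is antisymmetric. As in \cite{reborn,gk} we
consider \emph{generic} fits, in which the doublet vevs
$\alpha,\beta,\gamma$ are independent parameters.

Let $U_x$ diagonalize $M_xM_x^\dagger$. The CKM matrix is $V=U_u^\dagger U_d$,
and the PMNS matrix $U$ is defined by
$U_l^\dagger M_\nu U_l^*=U\,\diag(m_1,m_2,m_3)\,U^T$. For any matrix $X$ we
write $\sigma_1\ge\sigma_2\ge\sigma_3$ for the singular values,
$\|X\|=\sigma_1$, $\|X\|_1=\sum\sigma_i$ and $\Sym X=(X+X^T)/2$. The adjugate
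$\adj X$ has singular values $\sigma_i\sigma_j$, $i<j$. The antisymmetric
matrix with entries $(23,31,12)=(k_1,k_2,k_3)$ is denoted $[k]$. For symmetric
$S$, direct expansion gives
\begin{equation}\label{ids}
\det(S+c[k])=\det S+c^2\,k^TSk,\qquad
\Sym\adj(S+c[k])=\adj S+c^2\,kk^T .
\end{equation}

The obvious way to raise $v_R$ at fixed $M_\nu$ is to send $f$ to zero. To see
why this fails, define
\begin{align*}
\bar\rho&=\frac{m_b+m_s+m_d}{m_t-m_c-m_u},\qquad
\Pi=\bar\rho^{\,3}m_um_cm_t,\qquad
\Lambda_d=m_sm_b+\bar\rho^{\,2}m_cm_t,\\
\Lambda_l&=m_\mu m_\tau-m_e(m_\mu+m_\tau)
-\bar\rho^{\,2}(m_cm_t+m_um_t+m_um_c).
\end{align*}
We assume $m_t>m_c+m_u$ and $\Lambda_l>0$, as is true of the data.

\begin{theorem}\label{nogo}
If $f=0$ then, for arbitrary complex $h,g$ and vevs,
\begin{equation}\label{bound}
m_dm_sm_b\le\Pi+\frac{\Lambda_d}{\Lambda_l}\,(m_em_\mu m_\tau+\Pi).
\end{equation}
\end{theorem}

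\noindent\emph{Proof.} We first show that every $3\times3$ matrix obeys
\begin{equation}\label{nuc}
\sigma_1-\sigma_2-\sigma_3\le\|\Sym X\|_1\le\sigma_1+\sigma_2+\sigma_3 .
\end{equation}
Take unit vectors $x,y$, with phases chosen so that $x^\dagger y$ is real.
Then $z_\pm=(x\pm y)/2$ are orthogonal and
$\Sym(xy^T)=z_+z_+^T-z_-z_-^T$. Hence
$\|\Sym(xy^T)\|_1=|z_+|^2+|z_-|^2=1$. The triangle inequality, applied to the
singular value decomposition of $X$, gives (\ref{nuc}).

Now $\alpha_u\ne0$, since an antisymmetric $M_u$ would have $m_t=m_c$. Put
$\rho=\alpha_d/\alpha_u$ and $g=[k]$. The matrices $M_d$, $M_l$ and
$\rho M_u$ have the same symmetric part $S$, so (\ref{nuc}) gives
$|\rho|\le\bar\rho$. With $\xi_x=\gamma_x^2-\rho^2\gamma_u^2$ for $x=d,l$,
eq.~(\ref{ids}) gives
\[
\Sym\adj M_x-\Sym\adj(\rho M_u)=\xi_x\,kk^T,\qquad
\det M_x-\det(\rho M_u)=\xi_x\,k^TSk .
\]
The operator norm of the first equation gives $|\xi_d||k|^2\le\Lambda_d$. Its
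norm $\|\cdot\|_1$, together with (\ref{nuc}), gives
$|\xi_l||k|^2\ge\Lambda_l$. The second equation then implies
\[
|\det M_d-\det(\rho M_u)|\le
\frac{\Lambda_d}{\Lambda_l}\,|\det M_l-\det(\rho M_u)| .
\]
Since $|\det(\rho M_u)|\le\Pi$, eq.~(\ref{bound}) follows.\hfill$\square$

\medskip
For the two data sets of Table 1 the bound reads $m_d\le0.424$ MeV and
$m_d\le0.431$ MeV, or about $1.2\,m_e$. Without threshold corrections the
current GUT scale value is $m_d/m_e=2.44\pm0.04$ \cite{ahs}. The bound is
close to optimal. At the masses of the best fit in Table 1 of \cite{lkg} it
gives $0.421$ MeV, and that fit has $m_d=0.411$ MeV.

\begin{theorem}\label{rank}
Consider a sequence of fits with $v_R\to\infty$ and with bounded Yukawa
couplings and doublet vevs. Suppose that two neutrino masses stay bounded away
from zero, and that the charged fermion masses converge to values violating
(\ref{bound}). Then every limit point of $f$ has rank exactly one, and the
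lightest neutrino mass tends to zero.
\end{theorem}

\noindent\emph{Proof.} The inequality
$\sigma_i(XYX^T)\le\|X\|^2\sigma_i(Y)$ gives
\[
\sigma_2(M_\nu)\le\frac{\|M_D\|^2}{v_R\,\sigma_2(f)},\qquad
\sigma_3(M_\nu)\le\frac{\|M_D\|^2}{v_R\,\sigma_1(f)} .
\]
The first relation forces $\sigma_2(f)\to0$. If $f\to0$ along a subsequence, a
further subsequence converges to couplings that contradict Theorem~\ref{nogo}.
So $\sigma_1(f)$ stays away from zero, and the second relation gives
$\sigma_3(M_\nu)\to0$.\hfill$\square$

\section{The rank one $\mathbf{10-120-\oot}$ scenario}

We now show that the possibility left open by Theorem~\ref{rank} is realized.
It is enough to use the family
\begin{equation}\label{fam}
\begin{aligned}
M_u&=r\Delta, & M_D&=r\big(\Delta+(t+3)\Phi+c_D[k]\big),\\
M_d&=\Delta+\Phi+c_d[k], & M_l&=\Delta+t\Phi+c_l[k],
\end{aligned}
\end{equation}
with $\Delta$ diagonal and $f\propto\Phi$. This is (\ref{mass}) with
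$g\propto[k]$, $\gamma_u=0$, $\alpha_u=r\alpha_d$ and
\[
\alpha_dh=\Delta+\tfrac{t+3}{4}\Phi,\qquad
\beta_df=\tfrac{1-t}{4}\Phi,\qquad
\beta_uf=-r\,\tfrac{t+3}{4}\Phi .
\]

Following \cite{reborn}, we describe the hierarchy by powers of a parameter
$\eps$. In the standard CKM parametrization, let
\begin{equation}\label{scal}
\begin{gathered}
\frac{m_s}{m_b}=\eps^2s,\quad \frac{m_d}{m_b}=\eps^4d,\quad
\frac{m_\mu}{m_b}=\eps^2\mu,\quad \frac{m_e}{m_b}=\eps^4\ell,\quad
\frac{m_\tau}{m_b}=1+\eps^2\tau,\\
s_{12}=\eps\lambda,\quad s_{23}=\eps^2A,\quad
s_{13}e^{-i\delta}=\eps^3B,\quad
\frac{m_c}{m_t}=O(\eps^3),\quad\frac{m_u}{m_t}=O(\eps^5).
\end{gathered}
\end{equation}
We collect the coefficients in
$q=(s,d,\mu,\ell,\tau,\lambda,A,B)\in\mathbb R^9$. Here $B$ is complex, $\tau$
is real and the others are positive. No relation such as
$m_b-m_s=m_\tau-m_\mu$ is imposed.

Apart from their overall scale, the neutrino data are contained in
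\[
N=\frac1{N_0}\,U^*\diag(m_i^{-1})\,U^\dagger,\qquad
N_0=\sum_i\frac{U_{\tau i}^{*2}}{m_i},\qquad R=|N_{\mu\tau}|,
\]
where we assume $N_0\neq0$, so that $N_{\tau\tau}=1$. The only further
condition we need is the triangle inequality
\begin{equation}\label{tri}
|A-Rs|<|\lambda A-B|\sqrt{s/d}<A+Rs .
\end{equation}

\begin{theorem}\label{main}
Fix $q=q_*$ and a compact set ${\cal N}$ of complex symmetric matrices $N$
with $N_{\tau\tau}=1$ that obey (\ref{tri}). Singular matrices are allowed in
${\cal N}$. Then there are constants $\eps_0,K>0$ with the following property.
For every $0<\eps<\eps_0$ and all neutrino data with nonzero masses and
$N\in{\cal N}$, the family (\ref{fam}) reproduces exactly the twelve masses,
the four CKM parameters and the six PMNS parameters. Moreover
\begin{equation}\label{size}
\|\Phi\|\le K\eps^2m_b,\qquad |t|\le K,\qquad \|M_D\|\le Km_t,\qquad
\|M_R\|\ge m_t^2|N_0|/K .
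\end{equation}
\end{theorem}

As the lightest mass tends to zero, $N$ tends to a matrix of rank one and
$|N_0|$ diverges. If this limit obeys (\ref{tri}), it can be included in
${\cal N}$. A single $\eps_0$ then serves for the whole limit, and $v_R$ is
unbounded.

Condition (\ref{tri}) does not depend on $\eps$. For the quark parameters of
fit C below it reads $0.2<R<4.1$. For $m_1\to0$ one has
$R=|U_{\mu1}/U_{\tau1}|$, which lies between $0.47$ and $2.0$ throughout the
$3\sigma$ ranges of \cite{nufit}, whatever the CP phases. For $m_3\to0$ one
has $R=\tan\theta_{23}$. So the condition holds for both orderings.

The next two subsections prove the theorem.

\subsection{The hierarchical limit}

Put $T=\diag(\eps,1,1)$, let $X$ be symmetric, and take
\[
\Delta=\diag\Big(\frac{m_u}{m_t},\frac{m_c}{m_t},1\Big),\quad
\Phi=\eps^2\,TXT,\quad k=(\eps^2a_1,\eps^3a_2,\eps^3a_3),\quad
c_d=1,\quad c_D=\frac p{\eps^2}.
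\]
The up quark mass ratios are then exact. At the end, a common rescaling of
$\Delta,\Phi,k$ fixes $m_b$, and $r$ fixes $m_t$.

In $M_d$ and $M_l$ the third generation is decoupled by 23 rotations of order
$\eps^2$ and 13 rotations of order $\eps^3$. These change the 11, 12 (or 21),
22 and 33 entries by $O(\eps^6)$, $O(\eps^5)$, $O(\eps^4)$ and $O(\eps^4)$.
The light block is then diagonalized by rotations of order $\eps$. We choose
the diagonal entries of $U_d$ and $U_l$ positive and write
$D=X_{11}X_{22}-X_{12}^2$. As $\eps\to0$ we find $U_l\to1$ and
\begin{equation}\label{lim}
\begin{gathered}
s\to|X_{22}|,\quad d\to\frac{|D+a_3^2|}{|X_{22}|},\quad
\mu\to|tX_{22}|,\quad \ell\to\frac{|t^2D+c_l^2a_3^2|}{|tX_{22}|},\quad
\tau\to\mathrm{Re}\,[(t-1)X_{33}],\\
\frac{V_{us}}\eps\to\frac{X_{12}+a_3}{X_{22}},\qquad
\frac{V_{cb}}{\eps^2}\to X_{23}+a_1,\qquad
\frac{V_{ub}}{\eps^3}\to X_{13}-a_2 .
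\end{gathered}
\end{equation}
The limiting $\lambda$ and $A$ are the moduli of the first two quantities in
the last line. The limiting $B$ is the third quantity divided by the phases of
the first two.

Call the resulting value of $q$ at finite $\eps$ ${\cal O}_\eps$, and its
limit ${\cal O}_0$. Consider a compact set of parameters on which $t$,
$X_{22}$, $X_{12}+a_3$ and $X_{23}+a_1$ do not vanish. There the convergence
is uniform. For small $\eps$ the masses are non-degenerate, so
${\cal O}_\eps$ and $U_l$ are continuous. Also, uniformly,
\begin{equation}\label{C}
C\equiv\frac{M_D}{r}\,T^{-1}\ \to\ C_0=
\begin{pmatrix}0&0&0\\-pa_3&0&pa_1\\pa_2&-pa_1&1\end{pmatrix},\qquad
\det\frac{M_D}r=\eps^2\big(p^2a_3^2+o(1)\big),
\end{equation}
where the determinant follows from (\ref{ids}). Thus $M_D$ is invertible for
small $\eps$ if $pa_3\ne0$.

The neutrino data are then reproduced if
\begin{equation}\label{see}
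X=\zeta\,C^TU_l^*\,PNP\,U_l^\dagger C
\end{equation}
for some $\zeta\ne0$ and some $P=\diag(1,e^{i\varphi},1)$. Indeed (\ref{see})
says that $U_l^\dagger M_\nu U_l^*\propto(PNP)^{-1}$. The matrix $P$ is a
rephasing of the muon, and the constant is fixed by $v_R$.

We next solve the limiting equations for a trial value $q$. By (\ref{tri})
there is a unique $\nu$ with
\[
|\nu|=R,\qquad \mathrm{Im}\,\nu>0,\qquad
|A+s\nu|=|\lambda A-B|\sqrt{s/d}.
\]
Choose $P$ so that $(PNP)_{\mu\tau}=\nu$, and put
$\omega=(PNP)_{\mu\mu}-\nu^2$. For a large constant $Y>0$ define
\begin{equation}\label{sol}
\begin{gathered}
t=-\frac\mu s,\qquad c_l=\sqrt{\frac{\mu\ell}{sd}},\qquad
a_3=\frac{s(\lambda A-B)}{A+s\nu},\qquad x=\lambda-\frac{a_3}s,\\
y=\Big(iY-\frac\tau{s+\mu}-\omega\Big)^{1/2},\qquad
a_1=A-sy,\qquad a_2=\nu a_3-xa_1,\\
p=-\frac1{a_1(y+\nu)},\qquad \zeta=s(y+\nu)^2 .
\end{gathered}
\end{equation}
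We take the principal square root. For large $Y$ all these quantities are
finite and continuous in $(q,N)$. Note that $|a_3|^2=sd$, so $pa_3\ne0$.

On vectors $(0,z_2,z_3)$ the quadratic form of $PNP$ is
$(\nu z_2+z_3)^2+\omega z_2^2$. Applying this to the columns of $C_0$ shows
that the right side of (\ref{see}) tends to
\begin{equation}\label{X0}
X_0(q)=s\,(ww^T+\omega\,w'w'^T),\qquad w=(x,1,y),\quad w'=(a_3/a_1,0,-1).
\end{equation}
Now insert $X=X_0(q)$ in (\ref{lim}), using $D=s^2\omega a_3^2/a_1^2$. The
values $s,\mu,\tau,\lambda,A$ are returned unchanged. In place of $d,\ell,B$
one gets
\begin{equation}\label{err}
d\,\Big|1+\frac{s^2\omega}{a_1^2}\Big|,\qquad
\ell\,\Big|1+\frac{\mu^2\omega}{c_l^2a_1^2}\Big|,\qquad
B-\frac{s\omega a_3}{a_1}.
\end{equation}
For the last entry we used $sxy-a_2=xA-\nu a_3=B$. Since $|a_1|\to\infty$ as
$Y\to\infty$, these errors can be made as small as we wish. They vanish when
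$N$ has rank one, because then $\omega=0$.

\subsection{Exact 3 generation solutions}

We remove the remaining errors by a fixed point argument. Let $Q$ be a closed
ball about $q_*$, of radius $\varrho$, on which positivity and (\ref{tri})
hold for all $N\in{\cal N}$. Such a ball exists by compactness. For $q\in Q$
use the parameters (\ref{sol}), with $X=X_0(q)+W$ and $W$ symmetric. Consider
the map
\begin{equation}\label{map}
(q,W)\ \longmapsto\ \Big(q_*+q-{\cal O}_\eps(q,W),\ \
\zeta\,C^TU_l^*PNPU_l^\dagger C-X_0(q)\Big).
\end{equation}
We make three choices in turn, each uniformly on $Q\times{\cal N}$.
\begin{enumerate}
\item By (\ref{err}), fix $Y$ so large that $|{\cal O}_0(q,0)-q|<\varrho/3$.
\item Fix $\varrho'>0$ so small that $\|W\|\le\varrho'$ implies
$|{\cal O}_0(q,W)-{\cal O}_0(q,0)|<\varrho/3$ and keeps $X_{22}$,
$X_{12}+a_3$ and $X_{23}+a_1$ away from zero. At $W=0$ these three quantities
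equal $s$, $s\lambda$ and $A$.
\item By uniform convergence, fix $\eps_0$ so small that $\eps<\eps_0$ implies
$|{\cal O}_\eps-{\cal O}_0|<\varrho/3$, that $M_D$ is invertible, and that the
second component of (\ref{map}) has norm at most $\varrho'$. The last is
possible because its limit is zero for every $W$.
\end{enumerate}
Then (\ref{map}) is a continuous map of the compact convex set
$Q\times\{\|W\|\le\varrho'\}$ into itself. By Brouwer's theorem it has a fixed
point. There ${\cal O}_\eps=q_*$ and (\ref{see}) holds, so the fit is exact.

The first three bounds in (\ref{size}) hold because $X,t,p,a_i$ lie in a fixed
compact set. Finally, $M_R=M_D^TM_\nu^{-1}M_D$ and (\ref{see}) give
$|(M_R)_{22}|=m_t^2\,|N_0X_{22}/\zeta|$, which yields the fourth. This proves
Theorem~\ref{main}.\hfill$\square$

\subsection{Neutrino Masses and Mixing at large $v_R$}

We have not computed $\eps_0$. For physical data we therefore use a converse
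to Theorem~\ref{rank} that involves no expansion in $\eps$.

\begin{theorem}\label{comp}
Take couplings in (\ref{mass}) with $f=ww^T\neq0$, $\alpha_u\ne0$, invertible
$M_D$ and non-degenerate charged fermion masses. Put
$n=U_l^T(M_D^T)^{-1}w$. Choose two nonzero neutrino masses, and any PMNS
matrix $U$ whose column for the remaining neutrino has moduli
$|n_\alpha|/|n|$. Then for every large $v_R$ there are couplings, within
$O(1/v_R)$ of the given ones, that yield the two chosen masses exactly. The
PMNS matrix and all charged fermion observables are reproduced up to
$O(1/v_R)$. If the input is real, so are these couplings.
\end{theorem}

\noindent\emph{Proof.} Rephase the rows of $U$ so that the column in question
is $n^*/|n|$. Give that neutrino the mass $1/(v_R|n|^2)$, and set
\[
f'=\frac1{v_R}\,M_D^TU_l^*\,U^*\diag(m_i^{-1})\,U^\dagger\,U_l^\dagger M_D,
\qquad h'=h+\frac{3\beta_u}{\alpha_u}(f'-f).
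\]
Its term in $f'$ equals $ww^T$, and the other two terms are $O(1/v_R)$. The
shift of $h$ leaves $M_D$ unchanged. Hence
$M_\nu=U_lU\diag(m_i)U^TU_l^T$ exactly. The charged fermion mass matrices
change by $O(1/v_R)$. By non-degeneracy, so do their masses and diagonalizing
matrices.\hfill$\square$

\medskip
Thus a rank one fit has to match only two neutrino parameters, the moduli of
one PMNS column. In the family (\ref{fam}) the term in $M_D$ proportional to
$ww^T$ does not affect the direction of $(M_D^T)^{-1}w$. So
\begin{equation}\label{n}
(M_D^T)^{-1}w\ \propto\ \adj(\Delta-c_D[k])\,w
=(\adj\Delta)w+c_D\,w\times\Delta k+c_D^2\,(k^Tw)\,k .
\end{equation}

\section{Explicit 3 generation fits}

We give three fits of the form (\ref{fam}), with $\Delta,\Phi,k$ in MeV. The
parameters are to be read as exact. The results, collected in Table 1, follow
from them by elementary $3\times3$ algebra. In particular the masses are fixed
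by $\mathrm{tr}\,MM^\dagger$, $\mathrm{tr}\,\adj(MM^\dagger)$ and $|\det M|$.

For the neutrinos we compare with the normal ordering fit of \cite{nufit}
that includes the Super-Kamiokande atmospheric data:
\begin{equation}\label{nu}
\begin{gathered}
\sin^2\theta_{12}=0.308^{+0.012}_{-0.011},\quad
\sin^2\theta_{23}=0.470^{+0.017}_{-0.013},\quad
\sin^2\theta_{13}=0.02215^{+0.00056}_{-0.00058},\\
\delta_l=(212^{+26}_{-41})^\circ,\quad
\frac{\Delta m^2_{21}}{10^{-5}\,\mathrm{eV}^2}=7.49\pm0.19,\quad
\frac{\Delta m^2_{31}}{10^{-3}\,\mathrm{eV}^2}=2.513^{+0.021}_{-0.019}.
\end{gathered}
\end{equation}

\begin{table}[t]
\centering\small
\begin{tabular}{|c||c|c|c||c|c|}\hline
&Data of \cite{reborn}&A&B&Data of \cite{fim}&C\\ \hline
$m_u$&$0.724\pm0.13$&0.725&0.725&0.3961&0.3966\\
$m_c$&$210.5\pm18$&210.4&210.4&$193\pm25$&193.1\\
$10^{-3}m_t$&$95.15\pm40$&95.16&95.16&71.09&71.09\\
$m_d$&$1.497\pm0.3$&1.474&1.477&$0.93\pm0.38$&0.8775\\
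$m_s$&$29.8\pm4.2$&29.25&29.25&$17.67\pm5$&17.43\\
$m_b$&$1583.5\pm340$&1630&1630&$989.8\pm30$&1003\\
$m_e$&$0.356\pm0.0015$&0.3561&0.3560&0.3585&0.3583\\
$m_\mu$&$75.3\pm0.13$&75.31&75.29&75.64&75.67\\
$m_\tau$&$1629\pm38$&1628&1629&1314.6&1313.7\\
$|V_{us}|$&$0.2248\pm0.0016$&0.2251&0.2249&$0.224\pm0.002$&0.2250\\
$10^2|V_{cb}|$&$3.278\pm0.13$&3.279&3.280&$3.7\pm0.13$&3.751\\
$10^3|V_{ub}|$&$2.16\pm0.5$&2.144&2.050&$3.7\pm0.45$&3.312\\
$\delta$&--&--&--&$1.18\pm0.2$&1.135\\ \hline
$\sin^2\theta_{12}$&&0.308&0.308&&0.308\\
$\sin^2\theta_{23}$&&0.470&0.461&&$0.470^*$\\
$\sin^2\theta_{13}$&&0.0222&$0.02215^*$&&$0.02215^*$\\
$\delta_l$&&$180^\circ$&$180^\circ$&&$219^\circ$\\
$v_R$ (GeV)&&$2\times10^{16}$&$\to\infty$&&$\to\infty$\\ \hline
\end{tabular}
\caption{\em GUT scale data and the three fits, with masses in MeV. The data
are for $\tan\beta=55$ (left) and $\tan\beta=10$ (right). Starred entries, and
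both neutrino mass splittings in fits B and C, are inputs to
Theorem~\ref{comp}.}
\end{table}

\subsection{CP conserving fits}

Fits A and B are real and use the charged fermion data of \cite{reborn}. They
share
\[
\Delta=\diag(0.0124,\,-3.6,\,1628),\qquad r=58.45,\qquad t=-3,\qquad c_d=1 .
\]
The $\mathbf{\oot}$ contribution to $M_d$ has norm 26 MeV. This is as small as
in the main example of \cite{reborn}, where it is 23 MeV. We have set
$\beta_u=\gamma_u=0$ for simplicity. By continuity, small nonzero values do
equally well.

Fit A has $v_R=2\times10^{16}$ GeV, $f=\Phi/\Phi_{22}$,
$c_l=0.769$, $c_D=45.1$ and
\[
k=(52.5,\,-3.75,\,6.62),\qquad
\Phi=\begin{pmatrix}0.001858&0&-0.03574\\0&-25.87&0\\
-0.03574&0&0.4262\end{pmatrix}.
\]
It gives
\[
U_l=\begin{pmatrix}0.9977&0.0684&0.0018\\-0.0684&0.9974&0.0237\\
-0.0001&-0.0238&0.9997\end{pmatrix},\quad
\frac{M_\nu}{\rm meV}=\begin{pmatrix}0.500&-9.660&-4.771\\
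-9.660&-19.326&-27.316\\-4.771&-27.316&-22.399\end{pmatrix}.
\]
The eigenvalues of $M_\nu$ are $0.331$, $8.687$ and $-50.24$ meV. Thus
$\Delta m^2_{21}=7.5\times10^{-5}\,{\rm eV}^2$ and
$\Delta m^2_{31}=2.524\times10^{-3}\,{\rm eV}^2$. All six oscillation
parameters lie within $1\sigma$ of (\ref{nu}). The largest Dirac neutrino
Yukawa coupling is about $1.1$. The charged fermion $\chi^2$, defined as in
\cite{reborn}, is $0.09$. This real fit shows that a large solar angle does
not need CP violation.

Fit B has rank one:
\[
\Phi=-25.87\,ww^T,\quad w=(0,1,0),\quad k=(52.5,\,-3.56,\,6.62),\quad
c_l=0.7636,\quad c_D=47.13 .
\]
Its charged fermion $\chi^2$ is $0.10$, and $\det M_D\ne0$ by (\ref{ids}).
Eq.~(\ref{n}) gives the direction $(-11.734,-3.563,6.624)$. In the charged
lepton basis this is
\[
n\propto(-11.465,\,-4.505,\,6.519),\qquad
|U_{\alpha1}|^2=(0.6767,\,0.1045,\,0.2188).
\]
These are the moduli of the real PMNS matrix listed in Table 1. By
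Theorem~\ref{comp}, real fits of this quality exist for every sufficiently
large $v_R$.

\subsection{CP violating fit}

Fit C also has rank one. It includes the CKM phase and uses the data of
\cite{fim}, in which $m_\tau$ exceeds $m_b$ by about 30\%:
\begin{gather*}
\Delta=\diag(0.0053,\,2.58,\,950),\quad r=74.83,\quad
\Phi=14.4\,ww^T,\quad w=(0,1,1.86),\\
k=(-37.7,\,2.59,\,2.75),\quad t=6.71,\quad c_d=1+0.95\,i,\quad
c_l=-1.647,\quad c_D=10.61 .
\end{gather*}
Every datum that has an error in Table 1 is met within $1\sigma$, and the rest
within $0.2\%$. The fit also meets the much tighter recent ratios of
\cite{ahs}, for $\tan\beta=10$, a Susy scale of 3 TeV and no threshold
corrections:
\[
\begin{array}{c|cccc}
&m_e/m_d&m_\mu/m_s&m_\tau/m_b&\theta^q_{13}/\theta^q_{23}\\ \hline
\text{Ref.~\cite{ahs}}&0.410\pm0.007&4.33\pm0.06&1.313\pm0.013
&0.0882\pm0.0021\\
\text{Fit C}&0.408&4.34&1.309&0.0883
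\end{array}
\]
Again $\det M_D\ne0$ by (\ref{ids}). Eq.~(\ref{n}) gives the direction
$(-5.895,2.591,2.752)$, and so
\[
n\propto(-5.760,\,2.399,\,3.179),\qquad
|U_{\alpha1}|^2=(0.6765,\,0.1173,\,0.2061).
\]
These are the moduli of a PMNS matrix with all three angles at the central
values (\ref{nu}) and $\delta_l=219^\circ$. By Theorem~\ref{comp}, all 19
measured fermion parameters are fitted for every sufficiently large $v_R$.

\section{Discussion and Outlook}

The enhancement of $10^2$ to $10^3$ found in \cite{reborn}, and the scale
$2\times10^{16}$ GeV reached in \cite{gk}, are not limits of the
$\mathbf{10-120-\oot}$ system. The fermion data put no upper bound on $v_R$ in
generic fits. The $\mathbf{\oot}$ coupling cannot become uniformly small,
however, unless threshold corrections bring the masses within (\ref{bound}).
One of its singular values must remain to correct the charged fermion masses,
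while the other two fall as $1/v_R$ or faster. The observable consequence is a
nearly massless lightest neutrino.

Theorem~\ref{main} is exact and covers an open set of data, including both
mass orderings and arbitrary leptonic phases when the lightest mass is small.
It is proved only for sufficiently small $\eps$. Our statements about the
physical hierarchy rest instead on Theorem~\ref{comp} and the three examples,
which all have normal ordering.

We have neglected the Type II term. In the examples we have also neglected the
running of the neutrino parameters and the right handed neutrino thresholds.
The doublet vevs were treated as free, whereas a particular superpotential
relates them to each other and to $v_R$ \cite{pin}. It remains to be seen
which superpotentials supply the required vevs, in particular
$|\gamma_u|\ll|\gamma_D|$, and whether they give an acceptable proton
lifetime.

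\end{document}
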